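\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Qlb}{{\overline{\mathbb{Q}}_\ell}}

\newcommand\Irr{\operatorname{Irr}}
\newcommand\End{\operatorname{End}}
\newcommand\Tr{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Schur indices in type $E_7$]{A short proof that the cuspidal
unipotent characters of $E_7(q)$ can have Schur index $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C15; Secondary 20C33, 20G40}

\begin{abstract} Let $q$ be an even power of a prime $p\equiv 1\bmod 4$.
We give a short proof, valid for all such $p$, of Geck's theorem that both
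cuspidal unipotent characters of $E_7(q)$ have Schur index~$2$. The index
is read off from the Frobenius eigenvalue on the Coxeter variety and the
character value at one regular semisimple element, by taking the valuation
of a determinant.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $p$ be a prime, let $q=p^f$, and let $F\colon G\rightarrow G$ be the
Frobenius map of an adjoint simple group of type $E_7$ over $\F_q$. As in
\cite{Ca}, \S 13.9, we write $E_7[\pm\xi]$, with $\xi=\sqrt{-q}$, for the
two cuspidal unipotent characters of $G^F$. Each of them has character
field $\Q(\xi)$, and its Schur index is $1$ unless $q$ is a square and
$p\equiv 1\bmod 4$; see Geck \cite{Ge1}, Table~1 and Example~6.4. This
note gives a simple treatment of the exceptional case.

\begin{thm} \label{main} Let $p\equiv 1\bmod 4$ and let $q$ be an even
power of $p$. Then the Schur index of each of $E_7[\xi]$ and $E_7[-\xi]$
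equals~$2$.
\end{thm}

For sufficiently large $p$, this is the main result of Geck \cite{Ge3}.
His proof takes the upper bound from \cite{Ge2}. It obtains the lower bound
from generalized Gelfand--Graev characters of $G^F$ and of a subgroup of
type $D_6\times A_1$, using Fourier matrices, the Springer correspondence
and computer calculations. Ohmori \cite{Oh} subsequently completed the
determination of the local Schur indices of unipotent characters by working
in crystalline cohomology. So we claim novelty only for the proof, which
needs none of these tools and yields both bounds at once. (Our description
of \cite{Oh} rests on its title and abstract; the comparison with it is one
of methods.)

Here is an outline. Let $\rho$ be one of the two characters and let $A$ be
the corresponding simple component of the group algebra of $G^F$ over
$\Q(\xi)$. Lusztig \cite{Lu1} constructed $\rho$ as an eigenspace of $F$ on
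the $\ell$-adic cohomology of the Coxeter variety, with eigenvalue
$\pm\sqrt{-q^7}$. That variety is already defined over $\F_p$, and the trace
formula shows that its Frobenius map over $\F_p$ acts on the eigenspace as an
element of $A$. This gives $\pi\in A$ and a semisimple element $s\in G^F$
such that
\[ \rho(s)=-1,\qquad \pi^{-1}s\pi=s^p,\qquad \pi^N=p^{7N/2}\quad
\mbox{for some even $N>0$}.\]
By linear algebra, these relations force the local index of $A$ above $p$
to be the denominator of $7/2$. At all other places, $A$ is split.

Several of the ingredients have been used before. The treatment of the places
not dividing $p$, by multiplicity one in $\ell$-adic cohomology and the Hasse
principle, is due to Lusztig \cite{Lu1}, \cite{Lu2}. Letting the Frobenius map
of a subfield act on a Deligne--Lusztig variety is familiar from Shintani
descent \cite{DM}; Ruhstorfer, Schaeffer Fry, Sp\"ath and Taylor \cite{RSST},
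\S 7.B, use this action to study extensions of unipotent characters,
including $E_7[\pm\xi]$. The determinant argument in Section~\ref{sec3} is
the classical one which shows that slope times rank is an integer for an
isocrystal with a single slope; no result on isocrystals is assumed. What we
add is the use of the element $s$, which allows this argument to be run on
$A$ itself, without any $p$-adic cohomology.

\section{The Coxeter variety for type $E_7$} \label{sec2}

We keep the hypotheses of Theorem~\ref{main} and fix
$\rho\in\{E_7[\xi],E_7[-\xi]\}$. Since $q$ is a square, the character field
of $\rho$ is $K:=\Q(\sqrt{-1})$.

The Dynkin diagram of $E_7$ has no symmetries, so $G$ is split. Hence
$F=F_0^f$, where $F_0$ is the Frobenius map of a split $\F_p$-structure
on $G$. Choose an $F_0$-stable Borel subgroup $B_0$ and a maximal torus
$T_0\subseteq B_0$ such that $F_0(t)=t^p$ for all $t\in T_0$. Let $w$ be a
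product of the seven simple reflections of $W=N_G(T_0)/T_0$, and let
$\dot{w}\in N_G(T_0)$ be a representative fixed by $F_0$. The Coxeter variety
\[ X:=\{yB_0\in G/B_0\mid y^{-1}F(y)\in B_0\dot{w}B_0\}\]
is stable under left translation by $G^F$, and also under $F_0$.

Let $\ell\neq p$ be any prime. We fix an embedding of $\overline{\Q}$ in
$\Qlb$ and write $H^j:=H_c^j(X,\Qlb)$. An element $g\in G^F$ acts on $H^j$
as $(g^{-1})^*$. The character of $\sum_j(-1)^jH^j$ is the Deligne--Lusztig
character $R_{T,1}$, where $T$ is an $F$-stable maximal torus of type $w$;
see \cite{DL}, \S 1. We shall use the original construction of
$E_7[\pm\xi]$, which holds in every characteristic.

\begin{thm}[Lusztig \cite{Lu1}, (6.1) and (7.3)] \label{cox} The map $F^*$
is semisimple on $\bigoplus_jH^j$, and its eigenspaces are irreducible and
pairwise non-isomorphic $G^F$-modules. The two cuspidal unipotent characters
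are afforded by the eigenspaces for the eigenvalues $\pm\sqrt{-q^7}$, and
these eigenspaces lie in $H^7$.
\end{thm}

Let $V\subseteq H^7$ be the eigenspace affording $\rho$ and let $\lambda$ be
its eigenvalue, so that $\lambda^2=-q^7$. We use the same letter for an
element of $G^F$ and for its action on $V$, and we set
\[ A:=\mbox{the $K$-span of $G^F$ in $\End_{\Qlb}(V)$}.\]
This is the simple component of $KG^F$ belonging to $\rho$. Thus $A$ is a
central simple $K$-algebra whose index is the Schur index of $\rho$. We have
$A\otimes_K\Qlb=\End_{\Qlb}(V)$, and the reduced trace of $A$ is the trace
on $V$.

\begin{prop} \label{frob} There is an element $\varphi\in A^\times$ such that
\[ \varphi^f=\lambda\qquad\mbox{and}\qquad \varphi^{-1}g\varphi=F_0(g)
\quad\mbox{for all $g\in G^F$}.\]
\end{prop}

\begin{proof} The map $F_0^*$ commutes with $F^*=(F_0^*)^f$ and therefore
preserves $V$. Let $\varphi$ be its restriction to $V$; then
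$\varphi^f=\lambda$. For $g\in G^F$, consider the endomorphism
\[ F_g:=F_0\circ g^{-1}=F_0(g)^{-1}\circ F_0\]
of $G/B_0$, which preserves $X$. Its two expressions give
$g\varphi=\varphi F_0(g)$ on $V$. It remains to prove that $\varphi\in A$.

By Lang's theorem, $F_0(g)^{-1}=z^{-1}F_0(z)$ for some $z\in G$. So
$F_g=z^{-1}\circ F_0\circ z$ is the Frobenius map of an $\F_p$-structure on
$G/B_0$, and hence on $X$. Grothendieck's trace formula (\cite{De}, Rapport,
3.2) gives
\[ \sum_j(-1)^j\Tr(gF_0^*,H^j)=|X^{F_g}|\in\Z.\]
By linearity, the left hand side lies in $K$ when $g$ is replaced by any
element of $KG^F$. We replace it by $ge$, where $e\in KG^F$ is the central
primitive idempotent of $\rho$. By Theorem~\ref{cox}, $e$ projects
$\bigoplus_jH^j$ onto $V$, so the sum becomes $-\Tr(g\varphi,V)$. It follows
that
\[ \Tr(a\varphi,V)\in K\qquad\mbox{for all $a\in A$}.\]
Let $(a_i)$ and $(a_i')$ be $K$-bases of $A$ which are dual under the trace
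form. They are also dual bases of $\End_{\Qlb}(V)$, whence
$\varphi=\sum_i\Tr(a_i\varphi,V)\,a_i'\in A$.
\end{proof}

Next we find the one character value that we need.

\begin{lem} \label{reg} There are elements $s,g\in G^F$, with $s$ of order
prime to $p$, such that
\[ \rho(s)=-1\qquad\mbox{and}\qquad F_0(s)=gs^pg^{-1}.\]
\end{lem}

\begin{proof} Choose $x\in G$ with $F(x)=x\dot{w}$, and set $T:=xT_0x^{-1}$
and $g:=F_0(x)x^{-1}$. Then $F(g)=F_0(x\dot{w})(x\dot{w})^{-1}=g$. Since $F_0$
is the $p$-th power map on $T_0$, we have $F_0(s)=gs^pg^{-1}$ for all
$s\in T$.

The torus $T$ has type $w$, so $|T^F|=(q+1)(q^6-q^3+1)$. Let $r$ be a prime
divisor of $q^6-q^3+1$ and let $s\in T^F$ have order $r$. Since
$q\equiv 1\bmod 6$, we have $r>3$, and so $q$ has order $18$ modulo~$r$.
We claim that $C_G(s)^\circ=T$. Otherwise $s$ centralizes a non-trivial
$p$-subgroup of $G^F$. By the Borel--Tits theorem (\cite{MT}, Theorem~26.5),
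the normalizer in $G^F$ of such a subgroup lies in $P^F$ for a proper
$F$-stable parabolic subgroup $P$. But $|P^F|$ is a power of $q$ times a
product of factors $q^d-1$ with $d\leq 12$, and so is prime to $r$. This
proves the claim.

Thus $s$ is regular, and the formula for character values at regular
semisimple elements (\cite{DL}, 7.6; see also 7.9) reads
\[ \rho(s)=\sum_{\theta\in\Irr(T^F)}\theta(s)\,\langle\rho,R_{T,\theta}
\rangle_{G^F}.\]
As $\rho$ is unipotent, only $\theta=1$ contributes (\cite{DL}, 6.3).
Finally, $\langle\rho,R_{T,1}\rangle_{G^F}=-1$ by Theorem~\ref{cox}.
\end{proof}

\section{Central simple algebras over $\Q_p$} \label{sec3}

We recall the description of these algebras; see \cite{Re}, \S 31. Let $E$ be
the unramified extension of $\Q_p$ of degree $n$, with Frobenius automorphism
$\sigma$ and valuation $\nu\colon E^\times\rightarrow\Z$, where $\nu(p)=1$.
For $a\in\Z$, the cyclic algebra
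\[ C_{n,a}:=\bigoplus_{i=0}^{n-1}E\tau^i,\qquad\mbox{where $\tau^n=p^a$ and
$\tau c=\sigma(c)\tau$ for $c\in E$},\]
is central simple over $\Q_p$, and its index is the denominator of $a/n$ in
lowest terms. Every central simple $\Q_p$-algebra of index dividing $n$ is
Brauer equivalent to some $C_{n,a}$.

\begin{prop} \label{slope} Let $S$ be a central simple $\Q_p$-algebra and let
$s,\pi\in S^\times$ and $\mu\in\Q$ satisfy the following conditions.
\begin{itemize}
\item[(a)] $s$ has finite order prime to $p$, and its reduced trace is $-1$.
\item[(b)] $\pi^{-1}s\pi=s^p$.
\item[(c)] $\pi^N=p^{\mu N}$ for some integer $N\geq 1$ with $\mu N\in\Z$.
\end{itemize}
Then the index of $S$ is the denominator of $\mu$.
\end{prop}

\begin{proof} Let $r$ be the order of $s$. Choose $n$ divisible by $N$ and by
the index of $S$, and such that $p^n\equiv 1\bmod r$. Then $E$ contains all
$r$-th roots of unity $\zeta$, and $\sigma(\zeta)=\zeta^p$. Choose $a$ such
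that $C_{n,a}$ is Brauer equivalent to the opposite algebra of $S$. It
suffices to show that $\delta:=a/n-\mu$ is an integer.

Write $\dim S=d^2$. By the choice of $a$, we have
$S\otimes_{\Q_p}C_{n,a}\cong\End_{\Q_p}(M)$ for a $\Q_p$-space $M$ of
dimension $dn$. Through $E\subseteq C_{n,a}$, we view $M$ as an $E$-space of
dimension $d$. The algebra $S$ acts $E$-linearly, so
$S\otimes_{\Q_p}E\cong\End_E(M)$ and the reduced trace of $S$ is the trace on
this $E$-space. The element $\tau$ acts $\sigma$-semilinearly and commutes
with $S$.

Let $M=\bigoplus_{\zeta^r=1}M_\zeta$ be the decomposition into eigenspaces of
$s$, and put $d_\zeta:=\dim_EM_\zeta$. For $m\in M_\zeta$, we have
\[ s\tau m=\tau\zeta m=\zeta^p\tau m\qquad\mbox{and}\qquad
s\pi m=\pi s^pm=\zeta^p\pi m.\]
So $\tau$ and $\pi$ permute the eigenspaces in the same way, and
$\pi^{-1}\tau$ is a $\sigma$-semilinear bijection of each $M_\zeta$ onto
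itself. Its $n$-th power is $\pi^{-n}\tau^n=p^{n\delta}$. If $M_\zeta\neq 0$
and $Y$ is the matrix of $\pi^{-1}\tau$ in an $E$-basis of $M_\zeta$, this
says that
\[ Y\,\sigma(Y)\cdots\sigma^{n-1}(Y)=p^{n\delta}I_{d_\zeta}.\]
Taking the valuation of the determinant, we obtain
$\delta d_\zeta=\nu(\det Y)\in\Z$. Now (a) shows that
\[ -\delta=\delta\Tr(s,M)=\sum_\zeta(\delta d_\zeta)\,\zeta\]
is an algebraic integer. Since $\delta$ is rational, it lies in $\Z$.
\end{proof}

\section{Proof of Theorem~\ref{main}} \label{sec4}

The index of a central simple algebra over a number field is the least common
multiple of its local indices; see \cite{Re}, \S 32. So we compute the index
of $A_v:=A\otimes_KK_v$ for each place $v$ of $K=\Q(\sqrt{-1})$.

If $v$ is infinite, then $K_v=\C$ and the index is $1$. If $v$ divides a prime
$\ell\neq p$, then Theorem~\ref{cox}, applied to this $\ell$, shows that
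$\rho$ has multiplicity $1$ in the $K_vG^F$-module
$H_c^7(X,\Q_\ell)\otimes_{\Q_\ell}K_v$. The Schur index of $\rho$ over $K_v$
divides this multiplicity (\cite{Is}, Corollary~10.2), so $A_v$ again has
index~$1$.

Finally, let $v$ divide $p$. Since $p\equiv 1\bmod 4$, we have $K_v=\Q_p$.
Take $\varphi$ from Proposition~\ref{frob} and $s,g$ from Lemma~\ref{reg},
and set $\pi:=\varphi g\in A^\times$. The reduced trace of $s$ is
$\rho(s)=-1$, and
\[ \pi^{-1}s\pi=g^{-1}F_0(s)g=s^p.\]
Since $\varphi$ normalizes the image of $G^F$ in $A$, we have
$\pi^f=\varphi^fh=\lambda h$ for some $h\in G^F$. As $\lambda^4=q^{14}$, it
follows that
\[ \pi^N=q^{14|G^F|}=p^{7N/2}\qquad\mbox{for $N:=4f|G^F|$}.\]
By Proposition~\ref{slope} with $\mu=7/2$, the algebra $A_v$ has index $2$.
Hence $A$ has index~$2$, that is, $\rho$ has Schur index~$2$. \qed

\end{document}
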